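\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\epsilon}
\newcommand{\mst}{\mathrm{MST}}
\newcommand{\Grow}{\textsc{Grow}}

\title{Sparse and Light Spanners for General Graphs\\ in Deterministic Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected graph with $n$ vertices, $m$ edges and positive weights, an integer $k\ge1$, and a parameter $0<\eps\le1$. We give deterministic Word RAM algorithms that construct the following spanners in $O(m)$ worst-case time, with a constant that depends on neither $k$ nor $\eps$.
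\begin{itemize}
\item A $(2k-1+\eta)$-spanner with $O(n^{1+1/k})$ edges, for any constant $\eta>0$. For $k=\Omega(\sqrt{\log n})$ the additive term $\eta$ is not needed.
\item A $(2k-1)(1+\eps)$-spanner with $O(n^{1+1/k})$ edges and lightness $O(n^{1/k}/\eps)$, for any $\eps=\Omega(1/k)$. These match the bounds known for the greedy spanner. For smaller $\eps$, both bounds grow by a factor of $(\eps k)^{-\beta}$, where $\beta>0$ is an arbitrarily small constant.
\end{itemize}
The deterministic construction of sparse and light spanners by Le and Solomon (SODA 2022) takes $O(m\alpha(m,n)\cdot\mathrm{poly}(1/\eps))$ time, and it loses a factor of $\mathrm{poly}(1/\eps)$ in both size and lightness.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E,w)$ be a connected graph with $n$ vertices, $m$ edges and positive edge weights. A subgraph $H$ is a \emph{$t$-spanner} of $G$ if $d_H(u,v)\le t\cdot d_G(u,v)$ for all $u,v\in V$, and $t$ is then its \emph{stretch}. Two costs of a spanner are usually measured against a minimum spanning tree $\mst$: the \emph{sparsity} $|E(H)|/(n-1)$ and the \emph{lightness} $w(H)/w(\mst)$. Erd\H{o}s' girth conjecture implies that both are $\Omega(n^{1/k})$ in the worst case for every stretch below $2k+1$.

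In unweighted graphs, Halperin and Zwick~\cite{HZ96} attain this bound with stretch $2k-1$, deterministically and in linear time. This paper asks how much of their result survives when the edges have weights. We first discuss sparsity and then lightness; Table~\ref{tab} gives a summary.

\begin{table}[h]
\centering\small
\begin{tabular}{lllll}
\toprule
Stretch & Sparsity & Lightness & Time & Reference\\
\midrule
$2k-1$ & $n^{1/k}$ & $n/k$ & $m(n^{1+1/k}+n\log n)$ & \cite{ADDJS93}\\
$(2k-1)(1+\eps)$ & $n^{1/k}$ & $n^{1/k}/\eps$ & $m(n^{1+1/k}+n\log n)$ & \cite{ADDJS93,Bod25}\\
$2k-1$ & $kn^{1/k}$ & --- & $km$ & \cite{BS07,RTZ05}\\
$(2k-1)(1+\eps)$ & $n^{1/k}\log(1/\eps)/\eps$ & --- & $m\log(1/\eps)/\eps$ & \cite{LS22}\\
$(2k-1)(1+\eps)$ & $n^{1/k}\eps^{-O(1)}$ & $n^{1/k}\eps^{-O(1)}$ & $m\alpha(m,n)\eps^{-O(1)}$ & \cite{LS22}\\
\midrule
$2k-1+\eta$, $\eta$ fixed & $n^{1/k}$ & --- & $m$ & Theorem~\ref{thm:sparse}\\
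$(2k-1)(1+\eps)$ & $\gamma n^{1/k}$ & $\gamma n^{1/k}/\eps$ & $m$ & Theorem~\ref{thm:light}\\
\bottomrule
\end{tabular}
\caption{Deterministic constructions for weighted graphs, up to constant factors. Here $\gamma=1+(\eps k)^{-\beta}$ for any fixed $\beta>0$, so $\gamma=O(1)$ when $\eps=\Omega(1/k)$.}
\label{tab}
\end{table}

\paragraph{Sparse spanners.}
The greedy algorithm~\cite{ADDJS93} achieves stretch $2k-1$ and sparsity $O(n^{1/k})$, but it is slow. The algorithm of Baswana and Sen~\cite{BS07}, derandomized by Roditty, Thorup and Zwick~\cite{RTZ05}, loses a factor of $k$ in both size and time. At stretch $(2k-1)(1+\eps)$, the loss in size was reduced to $O_\eps(\log k)$ in~\cite{EN18,ADFSW19}. Le and Solomon~\cite{LS22} then reduced it to $O(\log(1/\eps)/\eps)$, with the same overhead in time. To obtain stretch $2k$ from their theorem, however, one needs $\eps=\Theta(1/k)$, and the overhead becomes $k\log k$.

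\begin{question}\label{q1}
Can a deterministic $O(m)$-time algorithm achieve sparsity $O(n^{1/k})$ with stretch $2k-1$, or at least with stretch $2k$?
\end{question}

\begin{theorem}\label{thm:sparse}
Fix a constant $\beta>0$. Given a weighted graph $G$, an integer $k\ge1$ and $0<\eta\le1$, a deterministic Word RAM algorithm constructs in $O(m)$ time:
\begin{itemize}[noitemsep]
\item a $(2k-1+\eta)$-spanner with sparsity $O(\eta^{-\beta}n^{1/k})$;
\item a $(2k-1)$-spanner with sparsity $O(n^{1/k})$, provided that $k=\Omega(\sqrt{\log n})$.
\end{itemize}
\end{theorem}

This answers Question~\ref{q1} for stretch $2k$ and all $k$. For stretch exactly $2k-1$ the answer is partial. Constant $k$ is covered by~\cite{RTZ05}, and we leave open the case of unbounded $k=o(\sqrt{\log n})$. Our proof reduces that case to graphs whose weights all lie within a factor of $1+1/k$.

\paragraph{Light spanners.}
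Chandra et al.~\cite{CDNS92} proved that stretch $(2k-1)(1+\eps)$ allows lightness $O_\eps(kn^{1/k})$, and Chechik and Wulff-Nilsen~\cite{CW18} removed the factor $k$. The dependence on $\eps$ was later improved, giving lightness $O(n^{1/k}/\eps)$~\cite{LS23,Bod25}. Fast constructions were developed in~\cite{ES16,ADFSW19,LS23,LS22}. The closest to ours is that of~\cite{LS22}, which is both sparse and light. Its running time contains the inverse-Ackermann factor $\alpha(m,n)$, even on the Word RAM and even for constant $\eps$.

\begin{question}\label{q2}
Can a deterministic $O(m)$-time algorithm match the sparsity and lightness bounds of the greedy spanner?
\end{question}

\begin{theorem}\label{thm:light}
Fix a constant $\beta>0$. Given a weighted graph $G$, an integer $k\ge1$ and $0<\eps\le1$, a deterministic Word RAM algorithm constructs in $O(m)$ time a $(2k-1)(1+\eps)$-spanner with sparsity $O(\gamma n^{1/k})$ and lightness $O(\gamma n^{1/k}/\eps)$, where $\gamma=1+(\eps k)^{-\beta}$.
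\end{theorem}

The hidden constants depend only on $\beta$; we do not optimize them. Thus the answer to Question~\ref{q2} is positive for all $\eps=\Omega(1/k)$, a range that includes every fixed $\eps$. For example, a spanner with stretch $O(\log n)$, $O(n)$ edges and constant lightness can be computed in deterministic linear time. Theorem~\ref{thm:light} improves the Word RAM statements of both main theorems of~\cite{LS22}. We do not consider the pointer-machine model.

\subsection{Technical Highlights}

Divide the weights into classes of relative width $\delta\approx\max\{\eps,1/k\}$, and let $\Delta\approx n^{1/k}$. Running the Halperin--Zwick algorithm on one class costs $\Delta$ edges per vertex. After the contractions of~\cite{LS22}, a vertex still takes part in $O(\log(1/\delta)/\delta)$ classes on average, and this causes the overhead in size.

\paragraph{Ranks and deadlines.}
We first try to grow balls with a threshold much smaller than $\Delta$. If a ball keeps growing by a factor of $\Delta/16^j$ for $k-1$ steps, then it is very large, so there are few such balls. After $O(j)$ further classes, edges have become heavy enough that this ball has spare radius. From that deadline on, all edges that touch it can be handled at cost $O(\sqrt\Delta)$ per vertex and class. Hence each threshold is used at a vertex during only a few classes, and the costs form a convergent series. Trying the thresholds one after another would scan each edge many times. We avoid this by processing the edges in nested batches that spread the edges of every vertex evenly (Section~\ref{sec:core}).

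What remains is $O(1)$ classes per vertex. If $\eps\ge1/k$, the Halperin--Zwick algorithm finishes the job. For smaller $\eps$ we combine it with the last two rounds of Baswana--Sen clustering (Section~\ref{sec:one}). This is the only step that loses the factor $\gamma$.

\paragraph{Lightness without union-find.}
As in~\cite{CDNS92,ES16}, we cluster the vertices by intervals of a tour of $\mst$. Deadlines ensure that each point of the tour pays the full price only $O(1)$ times, and this suffices when $k=O(\log\Delta)$. For larger $k$ we use the idea, developed in~\cite{CW18,BLW17,LS23}, that branching points and long chords reduce the potential of a cluster hierarchy. We implement it on an unweighted tree, whose number of edges is the potential. A vertex finds its tree node through a table indexed by tour position. The tables shrink geometrically, so no general union-find structure is needed (Section~\ref{sec:light}).

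\section{Preliminaries}\label{sec:prelim}

The input graph is simple and connected, and logarithms are in base 2. We use the standard Word RAM with multiplication, on which the most significant bit of a word can be found in constant time~\cite{FW93}. Weights are positive integers. They, as well as $n$, $k$ and $\lceil 1/\eps\rceil$, fit in a word.

Put $t=(2k-1)(1+\eps)$. A subgraph $H$ \emph{spans} an edge $e=(u,v)$ if $d_H(u,v)\le t\cdot w(e)$. If $H$ spans every edge, then it is a $t$-spanner. The \emph{$H$-diameter} of a vertex set is the largest distance in $H$ between two of its members. Auxiliary graphs may have parallel edges, and their isolated vertices are ignored. We use three known results.

\begin{theorem}\label{thm:tools}
The following can be done deterministically.
\begin{enumerate}[noitemsep,label=(\alph*)]
\item \cite{FW94} Compute $\mst$ in $O(m)$ time.
\item \cite{GT85} Perform $O(m)$ union and find operations on $V$ in $O(m)$ time, if every union is along an edge of a spanning tree given in advance.
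\item \cite{RTZ05} Compute a $(2k-1)$-spanner with $O(kn^{1+1/k})$ edges in $O(km)$ time.
\end{enumerate}
\end{theorem}

\paragraph{Parameters.}
The case $k<64$ will be derived separately from Theorem~\ref{thm:tools}(c), so let $k\ge64$. Let $\Lambda\ge64$ be the smallest even integer with $2^\Lambda\ge n^{1/k}$. If $\max\{\eps,1/k\}<1/\Lambda$, replace $(k,\eps,\Lambda)$ by $(k',1/\Lambda,\Lambda+4)$, where $k'=k-\lceil k/\Lambda\rceil\ge k(1-2/\Lambda)$. This is harmless. Indeed,
\[
(2k'-1)(1+1/\Lambda)\le 2k-1,\qquad n^{1/k'}\le2^{\Lambda/(1-2/\Lambda)}\le2^{\Lambda+4},
\]
the value of $\eps$ has increased, and the new value of $\gamma$ is $O(1)$. Writing $\Delta=2^\Lambda$, we may therefore assume that
\begin{equation}\label{eq:norm}
k\ge32,\qquad n\le\Delta^k,\qquad \max\{\eps,1/k\}\ge1/\Lambda .
\end{equation}
Moreover, $\Delta=O(n^{1/k})$ for the original $k$, so it suffices to prove bounds in terms of $\Delta$.

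Let $\theta$ and $\delta$ be the largest powers of two that are at most $\eps/8$ and $\max\{\eps,1/k\}/8$, respectively. Then $\theta\le\delta\le1/8$ and
\begin{equation}\label{eq:delta}
\frac1\delta\le16\min\{k,\Lambda\},\qquad \frac\delta\theta=O\Big(1+\frac1{\eps k}\Big),\qquad (2k-2)(1+2\delta)\le t .
\end{equation}
In particular, every fixed polynomial in $\Lambda$ and $1/\delta$ is $O(\Delta^{1/16})$.

\paragraph{Weight classes.}
Cut each interval $[2^a,2^{a+1})$ into $1/\delta$ equal parts, called \emph{classes}. Number all classes consecutively, including those that contain no edge weight, and write class $i$ as $[w_i,w_{i+1})$. Then $1+\delta/2\le w_{i+1}/w_i\le1+\delta$.

The edges can be sorted by class in $O(m)$ time. Record the exponents $a$ that occur as the bits of one word, read them off in order to obtain their ranks, and radix sort by this rank and by the position within $[2^a,2^{a+1})$.

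Put $\sigma_i=(1+2\delta)w_i$. This bounds the cost of crossing one class-$i$ edge and one set of diameter $\delta w_i$. Together with~\eqref{eq:delta}, this gives the following.

\begin{observation}\label{obs:lift}
Contract disjoint vertex sets of $H$-diameter at most $\delta w_i$. If two sets are then joined by a path of $p$ class-$i$ edges of $H$, their vertices are within distance $(p+1)\sigma_i$ in $H$. A class-$i$ edge whose endpoints are within distance $(2k-2)\sigma_i$ in $H$ is spanned by $H$.
\end{observation}

\paragraph{Ball growing.}
We use the procedure of~\cite{HZ96} with a limit on the radius.

\begin{lemma}\label{lem:grow}
Given a graph $K$, a number $g\ge1$ and an integer $s\ge1$, a procedure $\Grow(K,g,s)$ runs in $O(|E(K)|)$ time, declares some edges \emph{settled}, and selects at most $g|V(K)|$ of the settled edges. It also returns disjoint vertex sets, called \emph{big balls}, such that:
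\begin{enumerate}[noitemsep,label=(\arabic*)]
\item The endpoints of each settled edge are joined by a path of at most $2s-1$ selected edges.
\item Each big ball has more than $g^s$ vertices, and has a spanning tree of depth at most $s$ made of selected edges.
\item Each unsettled edge has an endpoint in a big ball.
\end{enumerate}
\end{lemma}
\begin{proof}
Initially all vertices are live. While there is a live vertex $x$, put $B_0=\{x\}$, and obtain $B_{r+1}$ by adding to $B_r$ its live neighbors. Stop at the first $r$ for which $|B_{r+1}|\le g|B_r|$ or $r+1=s$. Select the BFS tree of $B_{r+1}$, and settle all edges between $B_r$ and live vertices. If $|B_{r+1}|\le g|B_r|$, kill $B_r$. Otherwise declare $B_s$ a big ball and kill it.

We select at most $g$ edges per killed vertex, and we scan a vertex only in the iteration that kills it. Items (1) and (2) are immediate. For (3), consider the endpoint that dies first.
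\end{proof}

\section{A Linear Time Algorithm for One Weight Class}\label{sec:one}

Within one class, any path of $2k-3$ edges is short enough, whereas a path of $2k-1$ edges must avoid edges that are noticeably heavier than the edge it replaces. We begin with a selection step.

\begin{claim}\label{clm:lists}
Suppose we are given at most $N$ nonempty lists, each consisting of distinct items from a universe of size at most $\Delta^2$. In time linear in their total length, we can choose a set $\mathcal S$ of at most $8\Delta$ items with the following property. If every list that meets $\mathcal S$ is cut off after its first member of $\mathcal S$, then at most $2\Delta N$ entries remain in all the lists together.
\end{claim}
\begin{proof}
All lists start open. Let $N_p$ be the number of open lists at the start of round $p=0,1,\dots$. In this round, first close the lists with fewer than $2^p\Delta$ entries, and consider only the first $2^p\Delta$ entries of the others. Scan the items that occur there. If an item occurs in at least $2^pN_p/(4\Delta)$ prefixes of currently open lists, add it to $\mathcal S$ and close those lists.

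The round chooses at most $4\Delta/2^p$ items. Counting the entries in the prefixes that stay open gives $N_{p+1}2^p\Delta\le\Delta^2\cdot2^pN_p/(4\Delta)$, so $N_{p+1}\le N_p/4$. A list closed in round $p$ keeps at most $2^p\Delta$ entries, for a total of at most $\sum_pN4^{-p}2^p\Delta=2\Delta N$. The prefixes read from a list double in length, so the time is linear.
\end{proof}

\begin{lemma}\label{lem:grades}
Let $h\ge0$ be a constant integer and $b\ge1$ an integer. Let $K$ be a graph on $N\le\Delta^k$ vertices, in which each edge $e$ has a grade $\mathrm{gr}(e)\in\{0,\dots,b^h-1\}$. In $O(|E(K)|)$ time we can select $O(b\Delta N)$ edges so that the endpoints of every edge $e$ are joined either by a path of at most $2k-3$ selected edges, or by a path of at most $2k-1$ selected edges of grade at most $\mathrm{gr}(e)$.
\end{lemma}
\begin{proof}
If $K$ has at most $b$ edges, select them all. Otherwise radix sort the edges by grade. We use induction on $h$. For $h=0$, run $\Grow(K,\Delta,k)$. There can be no big ball, so every edge is settled.

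For $h\ge1$, divide the grades into $b$ \emph{ranges} of $b^{h-1}$ consecutive grades, and process the nonempty ranges in increasing order. For each range, run $\Grow(\cdot,\Delta,k-2)$ on those of its edges that touch no big ball of an earlier range. This selects at most $b\Delta N$ edges, and the settled edges have the required paths. The big balls of all the runs are disjoint, so there are at most $N/\Delta^{k-2}\le\Delta^2$ of them.

Every other edge $e$ has an endpoint in a big ball $B(e)$, formed in the range of $e$ or earlier. Fix such an endpoint, using an earlier range if possible, and call the other endpoint the \emph{owner} of $e$. Let $\mathrm{time}(e)=\mathrm{gr}(e)$ if $B(e)$ comes from an earlier range, and otherwise let $\mathrm{time}(e)$ be the last grade in the range of $e$. Both $e$ and the edges of the tree of $B(e)$ have grade at most $\mathrm{time}(e)$.

For each owner $y$, list the distinct balls $B(e)$ of its edges in order of time, each represented by its earliest edge. This order is produced by the sweep: within a range, append the edges with older balls first. Apply Claim~\ref{clm:lists}, and select the representatives of the remaining entries. If the list of $y$ first meets $\mathcal S$ in the ball $B$, say that $y$ \emph{joins} $B$, and let $\tau(y)$ be the time of that entry. Then $y$ reaches the root of $B$ by at most $k-1$ selected edges of grade at most $\tau(y)$. If the list avoids $\mathcal S$, put $\tau(y)=\infty$. An edge $e=(u,y)$ with owner $y$ is of one of three kinds.
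\begin{itemize}
\item $\mathrm{time}(e)<\tau(y)$. Then we have selected an edge from $y$ to $B(e)$, which gives a path of at most $1+2(k-2)$ edges.
\item $\tau(y)\le\mathrm{gr}(e)$. For each vertex $u$ and each $B\in\mathcal S$, consider the edges $(u,y)$ of this kind whose owner $y$ joins $B$, and select one of lowest grade, say $(u,y')$. This adds $O(\Delta N)$ edges. The walk from $u$ through $y'$ and the root of $B$ to $y$ has at most $2k-1$ edges. Their grades are at most $\mathrm{gr}(e)$, because $\tau(y')\le\mathrm{gr}(u,y')\le\mathrm{gr}(e)$.
\item $\mathrm{gr}(e)<\tau(y)\le\mathrm{time}(e)$. Then the ball of $u$ was formed in the range of $e$, and $\tau(y)$ lies in that range. Hence each vertex meets edges of this kind from at most two ranges. Apply the induction hypothesis to these edges, separately in each range.
\end{itemize}
The recursive instances are edge-disjoint and have at most $2N$ vertices in total. All the grouping above is done by bucket sorting. Thus we select $O(2^hb\Delta N)$ edges, and each of the $h+1$ levels takes linear time.
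\end{proof}

\begin{corollary}\label{cor:one}
Let $F$ be a set of class-$i$ edges whose endpoints are partitioned into $N$ sets of $H$-diameter at most $\theta w_i$. In $O(|F|)$ time we can add $O(\gamma\Delta N)$ edges of $F$ to $H$ so that $H$ spans $F$.
\end{corollary}
\begin{proof}
Contract the sets and discard loops, which are already spanned. Cut the class into $\delta/\theta$ equal grades, so that weights of the same grade differ by a factor of at most $1+\theta$. Apply Lemma~\ref{lem:grades} with $h=\lceil1/\beta\rceil$ and with the smallest power of two $b$ such that $b^h\ge\delta/\theta$. By~\eqref{eq:delta}, $b=O(\gamma)$. Paths of the first type suffice by Observation~\ref{obs:lift}. A path of the second type yields a path in $H$ of length at most $(2k-1)(1+\theta)w(e)+2k\theta w(e)\le t\cdot w(e)$.
\end{proof}

\section{Reducing to $O(1)$ Weight Classes per Vertex}\label{sec:core}

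Both theorems rest on the reduction in this section. Let $H_0$ be a subgraph that is already part of the spanner. Let $F\subseteq E$, and let $F_i$ be the set of class-$i$ edges of $F$.

\begin{definition}[Hierarchy]
A \emph{hierarchy} for $F$ consists of a set $\Omega$ of \emph{atoms}, a map from the endpoints of $F$ to $\Omega$, and, for each $i$ with $F_i\ne\emptyset$, a partition $\mathcal P_i$ of $\Omega$ into \emph{nodes}. A node \emph{contains} the vertices mapped to its atoms. We require:
\begin{itemize}[noitemsep]
\item[(P1)] $\mathcal P_i$ refines $\mathcal P_{i'}$ whenever $i<i'$.
\item[(P2)] The vertices contained in a node of $\mathcal P_i$ have $H_0$-diameter at most $\delta w_i$.
\end{itemize}
We write $n_i$ for the number of nodes of $\mathcal P_i$ that are joined to another node by an edge of $F_i$.
\end{definition}

A hierarchy is given by the binary merges that precede each class, together with the two nodes of $\mathcal P_i$ for each edge of $F_i$.

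\begin{lemma}\label{lem:core}
Given a hierarchy, we can compute in $O(|F|+|\Omega|)$ time sets $S_i,F_i^*\subseteq F_i$ such that:
\begin{enumerate}[label=(\arabic*)]
\item $H=H_0\cup\bigcup_iS_i$ spans every edge of $F\setminus\bigcup_iF_i^*$.
\item $|S_i|\le O(\Delta^{15/16}n_i)+\sum_{x\in\mathcal P_i}p_i(x)$ for some charges $p_i(x)\ge0$. For every atom, the charges of the nodes containing it sum to $O(\Delta)$ over all classes.
\item For every atom, there are $O(1)$ classes $i$ in which its node is incident to $F_i^*$.
\end{enumerate}
\end{lemma}

\subsection{The construction}

Let $R=\lfloor\Lambda/32\rfloor$. The algorithm creates \emph{centers}. Each center is located at a vertex and has a rank in $\{1,\dots,R\}$. A center $c$ of rank $j$ has \emph{share} $\mu(c)=\Delta^{-1}16^{-jk}$.

Every node $x$ stores a \emph{rank} $\rho(x)$, initially $R+1$, and a \emph{deadline}, initially $\infty$. Whenever one of these values is lowered, a center is stored with it. When two nodes merge, the new node takes the smaller rank and the earlier deadline, each with its center. While class $i$ is processed, the following will hold in the current $H$.
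\begin{itemize}
\item[(I1)] If $\rho(x)=j\le R$, then the center stored with the rank has rank $j$, and it is within distance $k\sigma_i$ of a vertex of $x$.
\item[(I2)] A finite deadline of $x$ equals $i'+2000j$, where $i'$ is the class in which it was set and $j$ is the rank of its center. This center is within distance $(k+1)\sigma_{i'}$ of a vertex of $x$.
\end{itemize}

We process the classes in increasing order. Regard $F_i$ as a graph on $\mathcal P_i$, and discard its loops, which $H_0$ spans.

\paragraph{Step 1: Late edges.}
A node is \emph{expired} if its deadline is at most $i$, and an edge is \emph{late} if it has an expired endpoint. This step works in the graph of late edges. Assign each expired node to the center of its deadline. Assign each other node to the center of an expired neighbor, and add the connecting edge to $S_i$.

All nodes start live. For each center $c$ that received nodes, let $B_0$ be the set of live nodes assigned to $c$. Obtain $B_{r+1}$ by adding to $B_r$ its live neighbors, and stop at the first $r$ with
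\begin{equation}\label{eq:stop}
|B_{r+1}|\le\sqrt\Delta\,\big(|B_r|+\mu(c)n_i\big).
\end{equation}
Add to $S_i$ the BFS forest of $B_{r+1}$ rooted at $B_0$, and kill $B_r$.

\paragraph{Step 2: Batches.}
If fewer than $4^R$ edges are not late, add them to $S_i$ and proceed to the next class. Otherwise, at every node, number the incident edges that are not late by $0,1,2,\dots$. After its endpoints are ordered arbitrarily, each such edge has a pair of numbers. For $1\le j\le R$, a \emph{$j$-batch} is the set of edges with a given pair modulo $2^j$.

There are $4^j$ such batches, each a union of $(j+1)$-batches when $j<R$. A node of degree $d$ has at most $2\lceil d/2^j\rceil$ edges in a $j$-batch. By one counting sort with $4^R$ keys, order the edges so that every batch is contiguous.

\paragraph{Step 3: Buffers.}
We keep buffers numbered $0,\dots,R$, and \emph{place} the edges in the order of Step 2.
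\begin{quote}
\textbf{Placing $e=(x,y)$.} Suppose that $j=\rho(x)\le\rho(y)$. Put $e$ in buffer $j-1$. If $j\le R$, then for each endpoint whose deadline exceeds $i+2000j$, lower the deadline to this value, store with it the center of the rank of $x$, and add $e$ to $S_i$.
\end{quote}
At the end of each $j$-batch we \emph{flush} buffer $j$. When several batches end together, we flush in decreasing order of $j$.
\begin{quote}
\textbf{Flushing buffer $j\ge1$.} Remove all edges from the buffer, run $\Grow(\cdot,\Delta/16^j,k-1)$ on them, and add the selected edges to $S_i$. For each big ball, create a center of rank $j$ at a vertex of its root node, and \emph{promote} all its nodes to rank $j$ with this center. Then place the unsettled edges again.
\end{quote}
At the end of the class, buffers $1,\dots,R$ are empty. We move the content of buffer $0$ to $F_i^*$.

\subsection{Proof of Lemma~\ref{lem:core}}

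\begin{claim}\label{clm:share}
Every promotion strictly lowers a rank. The shares of all centers ever created sum to at most $1$.
\end{claim}
\begin{proof}
When an edge enters buffer $j$, both endpoints have rank greater than $j$. Within a class, a rank becomes at most $j$ only through a flush of a buffer $j'\le j$. If $j'<j$, then buffer $j$ is empty at that moment, by the order of the flushes. Hence all nodes in a flush of buffer $j$ have rank greater than $j$.

It follows that a vertex is contained in a node being promoted to rank $j$ at most once. Every promoted node contains a vertex. So the number of centers of rank $j$ is at most $n/(\Delta/16^j)^{k-1}\le\Delta16^{j(k-1)}$, and their shares sum to at most $16^{-j}$.
\end{proof}

Invariant (I1) holds at a promotion by Observation~\ref{obs:lift}. Invariant (I2) follows from (I1) when a deadline is set, because the placed edge is added to $S_i$. Both persist under merges and in later classes.

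\paragraph{Stretch.}
An edge settled in a flush has a path of at most $2k-3$ edges, so it is spanned by Observation~\ref{obs:lift}. It remains to consider a late edge. Every node dies in Step 1. Consider the iteration that first kills an endpoint of the edge, and let its center $c$ have rank $j$. Both endpoints lie in $B_{r+1}$.

If $r\ge1$, then~\eqref{eq:stop} failed $r$ times, so $n_i\ge|B_r|>\Delta^{r/2}\mu(c)n_i$. In all cases, therefore, $r<2+8jk/\Lambda$. Each node of $B_{r+1}$ is reached by at most $r+2$ edges of $S_i$ from an expired node assigned to $c$. By (I2), every vertex in it is at distance from $c$ at most
\[
(k+1)\sigma_{i'}+(r+3)\sigma_i\qquad\text{for some }i'\le i-2000j .
\]
Put $z=7/k+8j/\Lambda$. We have $z<1/2$ because $k\ge32$ and $j\le\Lambda/32$, and $z\le240j\delta$ by~\eqref{eq:delta}. Hence
\[
\sigma_{i'}/\sigma_i\le(1+\delta/2)^{-2000j}\le e^{-500j\delta}\le e^{-2z}\le1-z .
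\]
The distance is thus at most $\big((k+1)(1-z)+5+8jk/\Lambda\big)\sigma_i\le(k-1)\sigma_i$. The endpoints of the edge are within $(2k-2)\sigma_i$ of each other, which proves (1).

\paragraph{Size.}
By~\eqref{eq:stop} and Claim~\ref{clm:share}, Step 1 adds at most $(1+2\sqrt\Delta)n_i$ edges. Step 2 adds at most $4^Rn_i\le\Delta^{1/16}n_i$. The deadline of a node is lowered at most $R$ times per class, which accounts for $Rn_i$ edges.

Buffer $j$ is flushed $4^j$ times per class. These flushes cost a total of at most $4^j\Delta/16^j=\Delta/4^j$ for each node that appears in the buffer. For $j=R$ this is $O(\Delta^{15/16})$. Define $p_i(x)$ as the sum of $\Delta/4^j$ over those $1\le j<R$ for which $x$ appears in buffer $j$ during class $i$.

Suppose a node appears in buffer $j<R$ during class $i$. Its deadline is then at most $i+2000(j+1)$, and every later node that contains it inherits this bound. An expired node appears in no buffer. So the nodes containing a fixed atom appear in buffer $j$ during at most $2000(j+1)$ classes. Taking $j=0$ proves (3). Since $\sum_j2000(j+1)\Delta/4^j=O(\Delta)$, we also obtain (2).

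\paragraph{Running time.}
The merges take $O(|\Omega|)$ time, and Steps 1 and 2 take $O(|F_i|)$ time. Step 3 takes time linear in the number of placements, since it is executed only if $4^R\le|F_i|$. An edge is placed again only if one of its endpoints has just been promoted. All edges in buffer $j$ belong to the current $j$-batch. So promoting a node of degree $d$ to rank $j$ causes at most $2d/2^j+2$ new placements.

A node is promoted to each rank at most once, so the terms $2d/2^j$ sum to $O(|F_i|)$. The number of promotions is at most twice the number of edges in the trees of big balls. These edges are settled and never placed again, so this number is $O(|F_i|)$ as well. \qed

\section{Sparse Spanners in $O(m)$ Time}\label{sec:sparse}

The hierarchy in this section is a variant of the MST-clustering of Le and Solomon~\cite{LS22}.

\begin{lemma}\label{lem:sparse}
For every $F\subseteq E$, we can find in $O(m)$ time a set of $O(\gamma\Delta n)$ edges of $F$ that, together with $\mst$, spans $F$.
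\end{lemma}
\begin{proof}
We build partitions $\mathcal Q_s$ of $V$ into subtrees of $\mst$ of diameter at most $8^s$. For $s\le0$ the parts are singletons. Let $Y_s$ be the set of $\mst$ edges of weight less than $8^s$ that join distinct parts of $\mathcal Q_s$. These edges form a forest on the parts. Partition its non-isolated nodes into stars with at least two nodes each, and merge every star to obtain $\mathcal Q_{s+1}$. The new diameters are at most $5\cdot8^s$.

At least $|Y_s|/2$ edges are contracted at level $s$, so $\sum_s|Y_s|\le2n$. We obtain $Y_{s+1}$ from $Y_s$ and the sorted list of $\mst$ edges, and we skip the levels with $Y_s=\emptyset$.

Take $H_0=\mst$, $\Omega=V$ and $\mathcal P_i=\mathcal Q_{s(i)}$, where $s(i)$ is the largest integer with $8^{s(i)}\le\delta w_i$. By Theorem~\ref{thm:tools}(a,b), this hierarchy is computed in $O(m)$ time.

Suppose an edge of $F_i$ leaves a node. By the cycle property, an $\mst$ edge of weight less than $2w_i$ leaves it too. That edge either belongs to $Y_{s(i)}$ or has weight in $(\delta w_i/8,2w_i)$. Each level $s$ serves $O(1/\delta)$ classes, and each weight lies in this interval for $O(\log(1/\delta)/\delta)$ classes. Hence $\sum_in_i=O(n\log(1/\delta)/\delta)=O(\Delta^{1/16}n)$.

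Lemma~\ref{lem:core} now gives $\sum_i|S_i|=O(\Delta n)$, and each vertex is incident to $O(1)$ of the sets $F_i^*$. Apply Corollary~\ref{cor:one} to every $F_i^*$, with the partition into singletons. This adds $O(\gamma\Delta n)$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For $k<64$, use Theorem~\ref{thm:tools}(c). Otherwise, the first item is Lemma~\ref{lem:sparse} with $F=E$ and $\eps=\eta/(2k-1)$, for which $\gamma=O(\eta^{-\beta})$. For the second item, apply the first with $k-1$ in place of $k$ and with $\eta=1$. The sparsity is $O(n^{1/k}\cdot n^{1/(k(k-1))})$, and the second factor is $O(1)$ when $k=\Omega(\sqrt{\log n})$.
\end{proof}

Apart from the calls to Corollary~\ref{cor:one}, this proof is valid for $\eps=0$. Thus a linear-time construction of $(2k-1)$-spanners with sparsity $O(n^{1/k})$ for weights within a factor of $1+1/k$ would yield one for arbitrary weights.

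\section{Sparse and Light Spanners in $O(m)$ Time}\label{sec:light}

Let $M=2w(\mst)$. Fix a tour of $\mst$ of length $M$, and let $\mathrm{pos}(v)\in[0,M]$ be the position of its first visit to $v$. Let $L_0$ be the power of two in $[M/n,2M/n)$, and put $A=16/\theta\ge128$.

Edges of weight greater than $M$ are spanned by $\mst$, and we discard them. A remaining edge is \emph{light} if its weight is less than $AL_0$, and \emph{heavy} otherwise. Lemma~\ref{lem:sparse} will handle the light edges. For the heavy edges we use the following structure.

\begin{definition}[Layout]
Let $L$ be a power of two. A \emph{layout} of unit $L$ for $F\subseteq E$ consists of rows of consecutively numbered \emph{slots}, and a map from the endpoints of $F$ to the slots, such that:
\begin{itemize}[noitemsep]
\item[(L1)] Vertices in slots $a,a'$ of the same row are within distance $(|a-a'|+8)L$ in $H_0$.
\item[(L2)] For every $e\in F$ we have $w(e)\ge AL$, and every row has at least $w(e)/L$ slots.
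\item[(L3)] The ratio between any two weights in $F$ is $2^{O(\Lambda^2)}$.
\end{itemize}
The \emph{size} of the layout is its total number of slots.
\end{definition}

\begin{lemma}\label{lem:uselayout}
Given a layout of unit $L$ and size $N$, we can find in $O(|F|+N)$ time a set of $O(\gamma\Delta N)$ edges, of total weight $O(\gamma\Delta NL/\eps)$, that together with $H_0$ spans $F$.
\end{lemma}
\begin{proof}
Pad each row so that its length is a power of two. Consider a nonempty class $i$ with $2^a\le w_i<2^{a+1}$. For $\xi\in\{\delta,\theta\}$, cut the rows into \emph{$\xi$-blocks} of $\xi2^a/(2L)$ slots. By (L2), this number is a power of two, is at least $8$, and divides every row length. By (L1), the vertices in a $\xi$-block have $H_0$-diameter at most $\xi w_i$. Also, if $x$ is a $\xi$-block with $|x|$ slots, then class-$i$ edges have weight $O(|x|L/\xi)$.

Apply Lemma~\ref{lem:core}, with the slots as atoms and the $\delta$-blocks as nodes. Blocks double in length every $1/\delta$ classes, and by (L3) there are $O(\Lambda^2/\delta)$ nonempty classes. Hence
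\[
\sum_in_i=O(N/\delta),\qquad \sum_iw_in_i=O(\Lambda^2NL/\delta^2).
\]
The terms $O(\Delta^{15/16}n_i)$ therefore contribute $O(\Delta N)$ edges, of weight $O(\Delta NL)$. Summing item (2) of Lemma~\ref{lem:core} over the atoms gives $\sum_i\sum_x|x|\,p_i(x)=O(\Delta N)$. So the charges contribute $O(\Delta N)$ edges, of weight $O(\Delta NL/\delta)$.

Finally, apply Corollary~\ref{cor:one} to each $F_i^*$, with the partition into $\theta$-blocks. A $\theta$-block $x$ incident to $F_i^*$ pays for $O(\gamma\Delta)$ edges, each of weight $O(|x|L/\theta)$. Every $\theta$-block lies within a $\delta$-block. By item (3), a slot therefore lies in a paying block for only $O(1)$ classes. The total is $O(\gamma\Delta N)$ edges, of weight $O(\gamma\Delta NL/\theta)$.
\end{proof}

\begin{lemma}\label{lem:layouts}
In $O(m)$ time we can compute a subgraph $H_0\supseteq\mst$ with $O(n)$ edges and weight $O(M)$, and disjoint sets of heavy edges with layouts of units $L_q$ and sizes $N_q$, such that
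\[
\sum_qN_q=O(n),\qquad \sum_qN_qL_q=O(M),
\]
and $H_0$ spans every heavy edge outside these sets.
\end{lemma}

We first deduce the theorem, and then prove Lemma~\ref{lem:layouts}.

\subsection{Proof of Theorem~\ref{thm:light}}

Let $k\ge64$, and normalize the parameters as in Section~\ref{sec:prelim}. Apply Lemma~\ref{lem:sparse} to the light edges. It selects $O(\gamma\Delta n)$ edges, each of weight $O(M/(\eps n))$. Then apply Lemma~\ref{lem:uselayout} to every layout from Lemma~\ref{lem:layouts}. Together with $H_0$, the selected edges span all of $E$. There are $O(\gamma\Delta n)$ of them, their weight is $O(\gamma\Delta M/\eps)$, and the time is $O(m)$.

For $k<64$, start with $\mst$ and apply Theorem~\ref{thm:tools}(c) to the light edges. This gives $O(n^{1+1/k})$ edges, of total weight $O(n^{1/k}M/\eps)$. For the heavy edges with weights in $[2^a,2^{a+1})$, cut the tour into intervals of length $\theta2^a$, and contract the vertices whose positions lie in the same interval. Remove loops, keep the lightest of any parallel edges, and apply Theorem~\ref{thm:tools}(c).

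A path with $p\ge1$ edges visits at most $2p$ contracted sets, so undoing the contractions lengthens it by a factor of at most $1+2\theta$. The number of intervals is $N_a=O(M/(\theta2^a))$. This bound is $O(n)$ for the first relevant $a$, and it halves at each step. Scale $a$ contributes $O(N_a^{1+1/k})$ edges, of total weight $O(N_a^{1/k}M/\theta)$. As $k<64$, summing the geometric series gives the claimed size and lightness, and the time is $O(m+\sum_aN_a)=O(m)$. \qed

\subsection{Shortening a tree}

The trees in this subsection are unweighted, and $|T|$ denotes the number of edges. Let $T$ be rooted and let $\ell\ge2$. The \emph{heads} are the root and every node whose depth is a multiple of $\ell$ and which has a descendant $\ell-1$ levels below it. The \emph{$\ell$-cell} of a head consists of the nodes for which it is the nearest head among their ancestors, the node itself included. Contracting the cells gives the \emph{cell tree}. The definition implies the following facts.
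\begin{itemize}[noitemsep]
\item Each cell is a subtree of depth less than $2\ell$.
\item The head of a non-root cell is exactly $\ell$ levels below the head of its parent cell.
\item If there are at least two cells, then every cell has at least $\ell$ nodes.
\end{itemize}

\begin{lemma}\label{lem:shorten}
Let $\ell$ be even. Suppose we are given \emph{chords}, which are pairs of nodes lying in distinct, non-adjacent $\ell$-cells of $T$. Call a cell \emph{active} if it contains an end of a chord. In linear time we can compute a tree $T'$, obtained from $T$ by deleting nodes and by adding, for each of some $p\ge0$ chords, a new path of $\ell/2$ edges between its ends. With $\Gamma=|T|-|T'|$, it satisfies:
\begin{enumerate}[noitemsep,label=(\arabic*)]
\item Every node of $T$ is within distance $3\ell$ in $T$ of a node that was not deleted.
\item $p\ell/2\le\Gamma$.
\item The active cells have $O(\Gamma)$ nodes in total.
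\end{enumerate}
\end{lemma}
\begin{proof}
If there are no chords, take $T'=T$. Otherwise, let there be $z$ cells, of which $\lambda$ are leaves of the cell tree, and put $X=|T|+1-\ell z\ge0$. We construct four candidates that satisfy (1) and (2), and return the smallest.

\emph{Pruning.} Keep only the paths from the root to the heads of the non-leaf cells. This tree satisfies (1), and it has at most $\ell(z-\lambda-1)$ edges. Hence
\begin{equation}\label{eq:prune}
\Gamma\ge X+\ell\lambda .
\end{equation}

\emph{Exchanging.} Color each cell by its depth in the cell tree modulo 3. Call a cell \emph{regular} if it is not the root and has exactly one child. There is one candidate for each color $a$. Remove the regular cells of color $a$, and call the remaining components \emph{pieces}. No two removed cells are adjacent. So the pieces form a tree whose edges are the removed cells.

The chords with both ends in pieces form another graph on the pieces. Take a spanning forest of that graph, say with $p_a$ chords, and extend it to a spanning tree using removed cells. Exactly $p_a$ removed cells are not used. Delete these from $T$, and add the paths for the $p_a$ chords. The result is a tree that satisfies (1). We delete at least $\ell p_a$ nodes and add $(\ell/2-1)p_a$, so (2) holds, and
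\begin{equation}\label{eq:swap}
\Gamma\ge\ell p_a/2\qquad\text{for every color }a.
\end{equation}

It remains to prove (3). Call a cell \emph{plain} if all cells within distance two of it in the cell tree are regular. The degrees of the irregular cells sum to $O(\lambda)$, so only $O(\lambda)$ cells are not plain. Let each plain active cell choose an incident chord, and then a color different from the colors of both cells of that chord.

Suppose that $z_a$ cells choose color $a$. In the candidate for $a$, each of them lies in a piece made of exactly two adjacent cells. Its chord therefore leads to a different piece. Thus at least $z_a/2$ pieces are not isolated in the graph of chords, and $p_a\ge z_a/4$. So there are $O(\lambda+p_0+p_1+p_2)$ active cells. As every cell has at least $\ell$ nodes, the total size of the active cells is at most $X$ plus $\ell$ times their number. This is $O(\Gamma)$ by~\eqref{eq:prune} and~\eqref{eq:swap}.
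\end{proof}

\subsection{Proof of Lemma~\ref{lem:layouts}}

Suppose first that $k<3000\Lambda$. Take $H_0=\mst$, and use one layout of unit $L_0$ for all the heavy edges. It has a single row of $\lfloor M/L_0\rfloor+1$ slots, and vertex $v$ goes to slot $\lfloor\mathrm{pos}(v)/L_0\rfloor$. Properties (L1) and (L2) are immediate. The ratio of heavy weights is at most $n\le2^{k\Lambda}=2^{O(\Lambda^2)}$, which gives (L3).

From now on let $k\ge3000\Lambda$. By~\eqref{eq:norm} we have $\eps\ge1/\Lambda$, so $A\le256\Lambda$. Put $L_q=A^qL_0$ and $\ell=4A^2$. For each $q\ge0$ with $L_q\le M$, \emph{epoch $q$} consists of the heavy edges with weights in $[AL_q,A^2L_q)$. We start with $H_0=\mst$ and process the epochs in order.

\paragraph{Trees and tables.}
Epoch $q$ receives a rooted unweighted tree $T_q$ and a table. For the analysis only, regard the edges of $H_0$ as line segments, and give each node of $T_q$ a \emph{location} on $H_0$. We maintain two properties.
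\begin{itemize}[noitemsep]
\item[(T1)] Adjacent nodes of $T_q$ have locations within distance $L_q$.
\item[(T2)] For every integer $0\le a\le M/L_q$, entry $a$ of the table is a node located within distance $3L_q$ of the point at position $aL_q$ of the tour.
\end{itemize}
For $q=0,1,2$, let $T_q$ be a path whose nodes are located at these points. Epoch $q$ will produce the tree and the table for epoch $q+3$.

Let $\varphi(v)$ be entry $\lfloor\mathrm{pos}(v)/L_q\rfloor$ of the table. It is found in constant time, and it is located within $4L_q$ of $v$. Hence
\begin{equation}\label{eq:tree}
d_{H_0}(u,v)\le\big(d_{T_q}(\varphi(u),\varphi(v))+8\big)L_q .
\end{equation}

\paragraph{The layout of epoch $q$.}
Compute the $\ell$-cells of $T_q$, and consider an edge $e=(u,v)$ of the epoch. If $\varphi(u)$ and $\varphi(v)$ lie in the same cell or in adjacent cells, then by~\eqref{eq:tree},
\[
d_{H_0}(u,v)\le(5\ell+8)L_q\le21A\cdot w(e)\le(2k-1)w(e),
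\]
so $e$ is already spanned. Let $F^{(q)}$ be the set of the other edges. Each of them defines a chord $(\varphi(u),\varphi(v))$. Apply Lemma~\ref{lem:shorten} to obtain a tree $T'_q$, and put $\Gamma_q=|T_q|-|T'_q|$.

For every active cell of $T_q$, create a row that lists an Euler tour of the cell. Map an endpoint $v$ of $F^{(q)}$ to the first occurrence of $\varphi(v)$. Property (L1) follows from~\eqref{eq:tree}. Property (L2) holds because each row has at least $\ell>A^2$ slots, and (L3) holds because the weights differ by a factor of at most $A$. This is a layout for $F^{(q)}$ of unit $L_q$ and size $N_q=O(\Gamma_q)$.

\paragraph{The next tree.}
Add to $H_0$ the $p$ edges whose chords are used in $T'_q$. Their number is at most $\Gamma_q$, and their weight is at most $pA^2L_q\le\Gamma_qL_q$. The ends of such a chord are now located within $(A^2+8)L_q\le\ell L_q/2$ of each other. So we can locate the nodes of its new path in such a way that $T'_q$ satisfies (T1) with the bound $L_q$.

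Root $T'_q$ arbitrarily, and let $T_{q+3}$ be the tree of its $A^3$-cells, with each cell located at its head. Since $L_{q+3}=A^3L_q$, property (T1) holds. Every non-root cell has at least $A^3$ nodes, so
\begin{equation}\label{eq:pot}
L_{q+3}|T_{q+3}|\le L_q|T'_q|=L_q|T_q|-L_q\Gamma_q .
\end{equation}
To fill entry $a$ of the new table, take entry $aA^3$ of the old one, move to a nearest node of $T_q$ that was not deleted, and take the $A^3$-cell of that node. Its location is within $(3+3\ell+2A^3)L_q\le3L_{q+3}$ of the required point, so (T2) holds.

\paragraph{Total cost.}
We have $L_q|T_q|\le M$ for $q\le2$. By~\eqref{eq:pot}, the same holds for all $q$, and $\sum_qL_q\Gamma_q\le3M$. In particular, $\sum_q\Gamma_q\le3M/L_0=O(n)$. These inequalities give the claimed bounds on $H_0$ and on the layouts. The nearest undeleted nodes are found by one BFS, so epoch $q$ takes $O(M/L_q)$ time plus constant time per edge of the epoch. The total is $O(n+m)$. \qed

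\end{document}
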